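\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{exmp}{Example}

\newcommand\bR{{\bf R}}
\newcommand\bC{{\bf C}}
\newcommand\bZ{{\bf Z}}
\newcommand\SI{{\bf S}}
\newcommand\Hom{{\rm Hom}}
\newcommand\hol{{\rm hol}}
\newcommand\Ad{{\rm Ad}}
\newcommand\id{{\rm id}}
\newcommand\ra{\rightarrow}
\newcommand\PH{\mathcal{PH}}
\newcommand\cS{\mathcal{S}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\fg{\mathfrak{g}}

\begin{document}

\title[Geometric structures on orbifolds and least squares]
{Geometric structures on orbifolds and least squares:
a short proof of the holonomy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 57M50; Secondary 53C15}
\keywords{orbifold, geometric structure, holonomy, center of mass}

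\begin{abstract}
Choi's orbifold version of the Ehresmann--Thurston theorem says that
holonomy is a local homeomorphism from the isotopy classes of developing
maps of a compact orbifold to the representations of its fundamental
group. We prove it by solving the equivariance equations in the sense of
least squares. One formula yields both the nearby structures and the
isotopies between them. Singular points need no separate treatment, and
nothing about the local structure of the representation space is used.
\end{abstract}

\maketitle

\section{Introduction}

A {\em geometry} $(G,X)$ consists of a connected manifold $X$ and a Lie
group $G$ with a smooth, transitive and effective action on $X$. Let
$\Sigma$ be a connected orbifold without boundary; mirror points are
allowed. A $(G,X)$-structure on $\Sigma$ is described by a developing map
$D$ from the universal cover of $\Sigma$ to $X$, which is equivariant for
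a holonomy homomorphism $h:\pi_1(\Sigma)\ra G$. The isotopy classes of
developing maps form a space $\cS(\Sigma)$, and $[D]\mapsto h$ is the
{\em pre-holonomy map} $\PH$. We give a new proof of the main theorem of
Choi \cite{Choi}.

\begin{thm}\label{thm:main}
For every geometry $(G,X)$ and every compact orbifold $\Sigma$, the map
\[\PH:\cS(\Sigma)\ra\Hom(\pi_1(\Sigma),G)\]
is a local homeomorphism.
\end{thm}

The hypothesis in \cite{Choi} that $\pi_1(\Sigma)$ be finitely presented
will not be needed. As in the continuity argument that ends
\cite[Section 4]{Choi}, convergence in $G$ is taken to mean
$C^\infty$-convergence on compact subsets of $X$. By the open mapping
theorem, this is the Lie group topology whenever $G$ is closed in
${\rm Diff}(X)$, as the full isometry, affine, conformal and projective
groups are. For other groups the Lie group topology can be finer. The
proof covers that reading of the theorem too, in every case in which it is
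true.

\begin{cor}\label{cor:lie}
Let $(G,X)$ and $\Sigma$ be as above, and give $G$ its Lie group topology.
Then $\PH$ is open and locally injective, hence a local homeomorphism
whenever it is continuous. It is always a local homeomorphism if
$\cS(\Sigma)$ is topologized by the pairs $(D,h)$ instead of by $D$ alone.
\end{cor}

Example \ref{exmp:hopf} shows that the proviso about continuity cannot be
dropped.

For manifolds, the theorem is due to Thurston \cite{Th}, after work of
Ehresmann and Weil \cite{Weil}; detailed proofs are in Lok \cite{Lok} and
Canary-Epstein-Green \cite{CEG}. Choi extends Lok's proof. He deforms the
charts of three nested covers, reglues them, and builds a diffeomorphism
by induction over their intersections. This uses cone neighborhoods in
real algebraic sets, three lemmas on deforming finite group actions, and
Cerf's isotopy extension theorem.

The shortest earlier argument that we know is that of Goldman and Hirsch
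for manifolds, also known to Haefliger (see \cite{Go88} and
\cite[Section 7]{Go10}). It identifies the flat bundles of nearby
representations by means of the local contractibility of the
representation variety and the covering homotopy theorem, applied with
$C^1$-control. A separate argument in a foliated neighborhood of the
developing section gives local injectivity. For orbifolds, the bundle and
isotopy arguments must also be made equivariant under the local groups.
Bergeron-Gelander \cite{BG} write out the identification of bundles, for
manifolds, by induction over a cover.

Our proof needs none of this. It relies on Whitney's embedding theorem,
the finite-dimensional implicit function theorem, and flows of vector
fields. Given a map $P$ and a representation $h$, we replace $P(x)$ by the
point $y\in X$ that comes closest to solving the equations
\[h(\gamma)y=P(\gamma x),\qquad \gamma\in\pi_1(\Sigma).\]
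This point is unique, so it depends equivariantly on $x$, whether or not
$x$ has a nontrivial stabilizer.

The construction is a variant of Cartan's center of mass, which
Grove-Karcher \cite{GK} used to conjugate nearby actions of a compact
group; Palais \cite{Pa} had done so by averaging in a Euclidean space.
Barycenters produce equivariant maps to symmetric spaces in \cite{AMTW}
and, closer to our setting, equivariant maps for perturbed boundary
actions of lattices in Connell-Islam-Nguyen-Spatzier \cite{CINS}. The
passage from a path of maps to an isotopy is Moser's device \cite{Mo}.
What we add is a form of the average that requires no invariant metric on
$X$ and proves both halves of the holonomy theorem.

Section two fixes the definitions and checks that holonomy is continuous.
Section three begins with the lemma that produces the least-squares
solution $R(P,h)$. Theorem \ref{thm:main} then follows in two steps:
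\begin{itemize}
\item[(I)] For a developing map $D_0$, the map $h\mapsto R(D_0,h)$ gives a
local section of $\PH$.
\item[(II)] Nearby developing maps $D$ and $D'$ with the same holonomy $h$
are joined by the path $R((1-t)D+tD',h)$, which integrates to an isotopy.
\end{itemize}

\section{$(G,X)$-structures on orbifolds}

If $\Sigma$ has no $(G,X)$-structure, there is nothing to prove. Otherwise
its universal cover $M$ is a manifold, and each structure has a developing
map (see \cite[Chapter 13]{Th} or
\cite[Chapter III.$\mathcal{G}$]{BH}). These facts serve only to define
$\PH$. The group $\Gamma=\pi_1(\Sigma)$ acts properly discontinuously on
$M$ with quotient $\Sigma$. We fix a compact set $K\subset M$ with
$\Gamma K=M$, and give $\Hom(\Gamma,G)$ the topology of pointwise
convergence.

A {\em developing map} is a smooth local diffeomorphism $D:M\ra X$ such
that
\[D\circ\gamma=h(\gamma)\circ D\quad\hbox{for all }\gamma\in\Gamma\]
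for some $h\in\Hom(\Gamma,G)$. The action of $G$ on the homogeneous space
$X$ is real analytic, so $h$ is determined by $D$; we write $h=\hol(D)$.
Fix $s$ with $1\leq s\leq\infty$, and let $\cC$ be the set of developing
maps with the topology of $C^s$-convergence on compact sets.

An {\em isotopy} is the end $f_1$ of a smooth path $f_t$, $t\in[0,1]$, of
diffeomorphisms of $M$ commuting with $\Gamma$, with $f_0=\id$. Isotopies
form a group, which acts on $\cC$ by the homeomorphisms
$D\mapsto D\circ f_1$ and preserves $\hol$. The quotient space is
$\cS(\Sigma)$. Thus the quotient map $q:\cC\ra\cS(\Sigma)$ is open, and
$\PH\circ q=\hol$. (In \cite[Section 4]{Choi}, a class is represented by a
developing map $D$ of another orbifold together with a lifted marking
$\tilde f$. Passing to $D\circ\tilde f$ gives the description above, with
the same topology.)

\begin{lem}\label{lem:cont}
The map $\hol$ is continuous, and hence so is $\PH$.
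\end{lem}

\begin{proof}
Let $D_n\ra D$ in the metrizable space $\cC$. Fix $\gamma\in\Gamma$, and
let $g_n$ and $g$ be its holonomies. View the Lie algebra $\fg$ of $G$ as
a space of analytic vector fields on $X$. Equivariance gives
\[D_n^*(\Ad(g_n)\xi)=\gamma_*D_n^*\xi\quad\hbox{for }\xi\in\fg,\]
and likewise for $D$ and $g$. The linear map $D^*$ is injective on $\fg$,
and it remains so after evaluation at a suitable finite set of points of
$M$. Since $D_n^*\xi\ra D^*\xi$ pointwise, evaluation gives matrix
equations $A_n\Ad(g_n)=B_n$, where $A_n\ra A$ with $A$ injective, and
$B_n\ra A\,\Ad(g)$. Hence $\Ad(g_n)\ra\Ad(g)$.

Let $Y$ be the set of $y\in X$ for which there is a sequence $y_n\ra y$
with $g_ny_n\ra gy$. It contains each $D(x)$, since
$g_nD_n(x)=D_n(\gamma x)$. The identity
\begin{equation}\label{eqn:ad}
g_n\exp(\xi)\,y_n=\exp(\Ad(g_n)\xi)\,g_ny_n
\end{equation}
shows that $Y$ is invariant under the identity component of $G$. As $X$ is
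connected, $Y=X$. Finally, given $y\in X$, the implicit function theorem
provides a smooth $\fg$-valued function $\xi$ with
$z=\exp(\xi(z,y'))y'$ for $z$ and $y'$ near $y$. Substituting
$\xi(z,y_n)$ in (\ref{eqn:ad}) shows that $g_n\ra g$ near $y$ with all
derivatives.
\end{proof}

\section{The proof of Theorem 1}

Embed $X$ as a submanifold of some $\bR^N$. The embedding need not have
any relation to $G$. Then $\cC$ is a subspace of the locally convex vector
space $\cV$ of smooth maps $M\ra\bR^N$, again with the topology of
$C^s$-convergence on compact sets. Choose a smooth compactly supported
function $\phi\geq0$ on $M$ that equals $1$ near $K$. For $P\in\cV$ and
$h\in\Hom(\Gamma,G)$, define
\[E_{P,h}(x,y)=\sum_{\gamma\in\Gamma}\phi(\gamma x)\,
\bigl|h(\gamma)y-P(\gamma x)\bigr|^2,\qquad x\in M,\ y\in X.\]
By properness, the sum is locally finite in $x$. So $E$ is smooth in
$(x,y)$, and in local coordinates each derivative
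$\partial_x^\alpha\partial_y^\beta E$ with $|\alpha|\leq s$ is jointly
continuous in $(P,h,x,y)$. Reindexing the sum gives
\begin{equation}\label{eqn:inv}
E_{P,h}(\delta x,h(\delta)y)=E_{P,h}(x,y)\quad\hbox{for }\delta\in\Gamma.
\end{equation}

\begin{lem}\label{lem:ls}
Let $D_0\in\cC$ and $h_0=\hol(D_0)$. There are a convex open neighborhood
$U$ of $D_0$ in $\cV$ and an open neighborhood $\Omega$ of $h_0$ such
that, for all $(P,h)\in U\times\Omega$ and $x\in M$, the function
$E_{P,h}(x,\cdot)$ attains its minimum over $X$ at exactly one point
$R(P,h)(x)$. Moreover:
\begin{itemize}
\item[{\rm (i)}] $R(P,h)$ is a developing map with holonomy $h$, and it
equals $P$ if $P$ is itself a developing map with holonomy $h$.
\item[{\rm (ii)}] $R:U\times\Omega\ra\cC$ is continuous, and
$R((1-t)P+tP',h)(x)$ is smooth in $(t,x)\in[0,1]\times M$ for
$P,P'\in U$.
\end{itemize}
\end{lem}

\begin{proof}
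Write $a=(P,h,x)$ and $E_a=E_{P,h}(x,\cdot)$. If $P$ is a developing map
with holonomy $h$, then $E_a(P(x))=0$, so $P(x)$ is a minimum point. This
will give the second assertion of (i).

Fix $x_0\in K$, and put $a_0=(D_0,h_0,x_0)$ and $y_0=D_0(x_0)$. For $x$
near $x_0$, the term $\gamma=1$ gives
\begin{equation}\label{eqn:low}
E_a(y)\geq|y-P(x)|^2\quad\hbox{for all }y\in X.
\end{equation}
In particular $E_{a_0}(y)\geq|y-y_0|^2$, with equality at $y_0$, so the
Hessian of $E_{a_0}$ at $y_0$ is positive definite. Hence there are a
closed coordinate ball $B\subset X$ about $y_0$ and an open neighborhood
$A$ of $a_0$ such that $\partial_y^2E_a$ is positive definite on $B$ for
all $a\in A$. Choose $r>0$ so that all points of $X$ within distance $2r$
of $y_0$ are interior to $B$. Shrink $A$ so that (\ref{eqn:low}) holds on
it, together with
\[|P(x)-y_0|<r\quad\hbox{and}\quad E_a(y_0)<r^2.\]
Then $E_a>r^2>E_a(y_0)$ off the interior of $B$, and $E_a$ is strictly
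convex on $B$. Therefore $E_a$ has exactly one minimum point $m(a)$ in
$X$, and $m(a)$ is the only zero of $\partial_yE_a$ in $B$.

The map $m:A\ra B$ has closed graph and compact target, so it is
continuous. By the implicit function theorem, it is smooth in $x$, and in
$(t,x)$ when $P$ depends affinely on $t$, with
\[\partial_xm=-(\partial_y^2E)^{-1}\,\partial_x\partial_yE
\quad\hbox{evaluated at }(x,m).\]
Differentiating this formula $k-1$ times involves only derivatives
$\partial_x^\alpha\partial_y^\beta E$ with $|\alpha|\leq k$. So the
$x$-derivatives of $m$ of order at most $s$ are continuous on $A$. Since
$s\geq1$ and $m(D_0,h_0,x)=D_0(x)$, we may shrink $A$ once more so that
$\partial_xm$ is invertible on it.

As $x_0$ ranges over $K$, the open sets $A$ cover the compact set
$\{(D_0,h_0)\}\times K$. Their union therefore contains a product
$U\times\Omega\times W$ of open neighborhoods of $D_0$, $h_0$ and $K$,
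with $U$ convex. For $(P,h,x)$ in this product and $\delta\in\Gamma$,
equation (\ref{eqn:inv}) shows that the minimum point at $\delta x$ is
also unique, and that
\[R(P,h)(\delta x)=h(\delta)\,R(P,h)(x).\]
The sets $\delta W$ cover $M$, so $R(P,h)$ is defined everywhere and is
$h$-equivariant. The same formula carries smoothness, invertibility of the
derivative, and joint continuity in $(P,h,x)$ of the derivatives of order
at most $s$ from $W$ to each $\delta W$. This proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:cont}, it remains to show that $\PH$ is open and locally
injective. Let $D_0\in\cC$ be arbitrary, and take $h_0$, $U$, $\Omega$ and
$R$ from Lemma \ref{lem:ls}.

(I) The map $\sigma:\Omega\ra\cS(\Sigma)$ given by
$\sigma(h)=q(R(D_0,h))$ is a continuous section of $\PH$ with
$\sigma(h_0)=q(D_0)$. If $\mathcal{N}$ is a neighborhood of $q(D_0)$, then
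$\PH(\mathcal{N})$ contains the neighborhood $\sigma^{-1}(\mathcal{N})$ of
$h_0$. Thus $\PH$ is open.

(II) The set $\cO=U\cap\hol^{-1}(\Omega)$ is open in $\cC$, so $q(\cO)$ is
an open neighborhood of $q(D_0)$. Suppose that $D,D'\in\cO$ have the same
holonomy $h$. By Lemma \ref{lem:ls},
\[F_t=R((1-t)D+tD',h),\qquad t\in[0,1],\]
is a smooth path of developing maps from $D$ to $D'$, all with holonomy
$h$. Define a time-dependent vector field on $M$ by
\[v_t=-(dF_t)^{-1}\partial_tF_t.\]
Differentiating $F_t\circ\gamma=h(\gamma)\circ F_t$ in $x$ and in $t$
shows that $v_t$ is $\Gamma$-invariant. The time of existence of its
integral curves is uniform for initial conditions in the compact set
$K\times[0,1]$, and hence, by invariance, for all initial conditions. So
$v_t$ generates diffeomorphisms $f_t$ of $M$, $t\in[0,1]$, which commute
with $\Gamma$ and start at $f_0=\id$. By the chain rule,
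\[\partial_t(F_t\circ f_t)=(\partial_tF_t+dF_t(v_t))\circ f_t=0.\]
Therefore $D'\circ f_1=D$, and $\PH$ is injective on $q(\cO)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lie}]
Refining the topology of the target preserves openness and local
injectivity, which gives the first assertion. Now give $\cC$ the finer
topology of the pairs $(D,h)$. Then $\PH$ is continuous by definition, and
it is still locally injective. The map $h\mapsto(R(D_0,h),h)$ is
continuous, so step (I) again shows that $\PH$ is open.
\end{proof}

\begin{exmp}\label{exmp:hopf}
Let $X=\bC^2$ and $G=\bC^2\rtimes\bR^2$, where $\bC^2$ acts by
translations and $(u,t)\in\bR^2$ acts by
$(z,w)\mapsto e^u(e^{it}z,e^{i\sqrt2\,t}w)$. This is a geometry. Let
$\Sigma=\SI^3\times(\bR/\bZ)$. Choose $t_n\in2\pi\bZ$ with $t_n\ra\infty$
and $e^{i\sqrt2\,t_n}=e^{i\theta_n}$, where $\theta_n\ra0$. The developing
maps
\[D_n:\SI^3\times\bR\ra\bC^2,\qquad D_n(z,w,r)=e^r(z,e^{ir\theta_n}w),\]
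converge smoothly on compact sets to $D(z,w,r)=e^r(z,w)$. The generator of
$\pi_1(\Sigma)$ has holonomy $(1,t_n)$ for $D_n$ and $(1,0)$ for $D$. So
$\PH$ is not continuous here if $G$ has its Lie group topology while
$\cS(\Sigma)$ is topologized by developing maps alone.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{AMTW}
D. Alessandrini, S. Maloni, N. Tholozan, and A. Wienhard,
{\em Fiber bundles associated with Anosov representations},
arXiv:2303.10786.

\bibitem{BG}
N. Bergeron and T. Gelander, {\em A note on local rigidity},
Geom. Dedicata {\bf 107} (2004), 111--131.

\bibitem{BH}
M. Bridson and A. Haefliger, {\em Metric spaces of non-positive
curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{CEG}
R. Canary, D. B. A. Epstein, and P. Green, {\em Notes on notes of
Thurston}, in Analytical and geometric aspects of hyperbolic space,
London Math. Soc. Lecture Note Ser. 111, 1987, 3--92.

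\bibitem{Choi}
S. Choi, {\em Geometric structures on orbifolds and holonomy
representations}, Geom. Dedicata {\bf 104} (2004), 161--199;
arXiv:math/0107172 (section numbers refer to the arXiv version).

\bibitem{CINS}
C. Connell, M. Islam, T. Nguyen, and R. Spatzier,
{\em Boundary actions of lattices and $C^0$ local semi-rigidity},
arXiv:2303.00543.

\bibitem{Go88}
W. Goldman, {\em Geometric structures on manifolds and varieties of
representations}, in Geometry of group representations, Contemp. Math. 74,
1988, 169--198.

\bibitem{Go10}
W. Goldman, {\em Locally homogeneous geometric manifolds}, Proceedings of
the International Congress of Mathematicians (Hyderabad, 2010);
arXiv:1003.2759.

\bibitem{GK}
K. Grove and H. Karcher, {\em How to conjugate $C^1$-close group actions},
Math. Z. {\bf 132} (1973), 11--20.

\bibitem{Lok}
W. Lok, {\em Deformations of locally homogeneous spaces and Kleinian
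groups}, Ph.D. thesis, Columbia University, 1984.

\bibitem{Mo}
J. Moser, {\em On the volume elements on a manifold},
Trans. Amer. Math. Soc. {\bf 120} (1965), 286--294.

\bibitem{Pa}
R. Palais, {\em Equivalence of nearby differentiable actions of a compact
group}, Bull. Amer. Math. Soc. {\bf 67} (1961), 362--364.

\bibitem{Th}
W. Thurston, {\em The geometry and topology of three-manifolds},
lecture notes, Princeton University, 1978--1980.

\bibitem{Weil}
A. Weil, {\em On discrete subgroups of Lie groups},
Ann. of Math. (2) {\bf 72} (1960), 369--384.

\end{thebibliography}

\end{document}
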